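\documentclass[amsmath,amssymb]{revtex4}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\E}{\mathbb{E}}
\newcommand{\proof}{\noindent\emph{Proof.} }
\newcommand{\eop}{\hfill$\square$\medskip}

\begin{document}
\title{Inverse freezing and double reentrance: exact results for a spin model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The random exchange Blume-Capel model, with interacting states of relative
degeneracy $r$, is the standard model of a fluid that turns into a glass on
heating. The evidence that it does so comes from replica calculations and
simulations. Here the effect is proved. For infinite range interactions a
single line is shown to separate the paramagnet from the glass. The line is
explicit and the transition is continuous for $T\ge1/3$, and the transition
is first order at every $T<1/3$. Inverse freezing occurs for all $r\ge5/6$,
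so it survives when degeneracy favors the noninteracting state. For $r\ge1$
it extends to arbitrarily low temperatures. For $5/6\le r<1$ there is a double
reentrance: heating takes the system through glass, paramagnet, glass and
paramagnet. Inverse freezing is also proved, for all $r\ge5/6$, on expander
graphs of large but fixed connectivity. On hypercubic lattices of high
dimension it is proved for the short distance spin glass correlations.
\end{abstract}

\maketitle

\section{Introduction}

A system freezes inversely when heating changes it from a fluid into a glass
and cooling changes it back. Entropy cannot fall as the temperature rises, so
the glass must be the phase of higher entropy. Schupper and Shnerb \cite{SS}
modelled this with spins $S=0,\pm1$ and random exchange. The noninteracting
state $S=0$ is favored by energy, while each interacting state $S=\pm1$ is $r$
times more degenerate. Their replica calculation gives inverse freezing for
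$r>1$. Crisanti and Leuzzi \cite{CL} then solved the full replica symmetry
breaking equations numerically and found the effect already at $r=1$.

The purpose of this paper is to prove that inverse freezing occurs, and to
carry it beyond these results in two directions. The first is $r<1$, where
degeneracy works against the glass and a new sequence of phases appears. The
second is finite connectivity. No replica ansatz is used. The main tool is an
inequality for the cost of adding one spin, which links the glass order
parameter to the gap between the annealed and quenched free energies.

Section II defines the model and its phases, and Section III reviews earlier
work. The infinite range phase diagram is derived in Section IV. Section V
treats low temperatures and obtains the reentrant sequences. Section VI deals
with finite connectivity, and the last section lists what remains open.

\section{Inverse freezing scenarios}

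\subsection{Model system}

Spins $S_i\in\{0,\pm1\}$ sit on the $N$ vertices of a graph in which every
vertex has $z$ neighbors. The Hamiltonian is
\begin{equation}
H=-X(S)+D|S|^2,\qquad X(S)=\sum_{\langle ij\rangle}J_{ij}S_iS_j,\qquad
|S|^2=\sum_iS_i^2 ,
\end{equation}
with independent centered Gaussian couplings of variance $1/z$. In the
\emph{infinite range} model the graph is complete and the variance is $1/N$.
A site is \emph{occupied} if $n_i=S_i^2$ equals one, and $|S|^2/N$ is the
\emph{density}. Each state $\pm1$ has weight $r>0$, so that
\begin{equation}\label{Z}
Z=\sum_Se^{\beta X(S)-\mu|S|^2},\qquad \mu=\beta D-\ln r,\qquad \beta=1/T .
\end{equation}
Thus $r$ only shifts $D$ by $T\ln r$ \cite{SS}. Thermal averages are written
$\langle\cdot\rangle$ and disorder averages $\E$. Positive constants $c,C$ may
change from line to line.

\subsection{Phases and reentrance}

Let $q=S\cdot S'/N$ be the overlap of two independent thermal samples with the
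same couplings. The order parameter is
\begin{equation}
Q_N=\E\langle q^2\rangle=\frac1{N^2}\sum_{i,j}\E\langle S_iS_j\rangle^2 .
\end{equation}
The system is a \emph{paramagnet} if $Q_N\to0$ as $N\to\infty$, and a
\emph{glass} if $\liminf Q_N>0$. Gauge symmetry excludes ferromagnetism.
\emph{Inverse freezing} means that, at fixed $D$ and $r$, the system is a
paramagnet at one temperature and a glass at a higher one. We speak of
\emph{double reentrance} if it is in turn a glass, a paramagnet, a glass and a
paramagnet at four increasing temperatures.

\section{Theoretical modelling}

\textbf{Replica calculations:} The case $r=1$ is the model of Ghatak and
Sherrington \cite{GS}. The critical line (\ref{line}) below and the
tricritical temperature $1/3$ are predictions of the replica method. The
first order line was debated for a long time \cite{debate}. The most complete
calculation \cite{CL} finds inverse freezing for $r=1$ and $r=2$, and none for
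$r=1/2$. For $r=1$ it also suggests that the line turns a second time, near
$T=0.03$.

\textbf{Finite connectivity:} Inverse freezing has been seen in replica
symmetric population dynamics on random graphs \cite{ET}, and in simulations
on the cubic lattice \cite{PLC}.

\textbf{Rigorous results:} Panchenko \cite{Pan} proved a Parisi formula for
the infinite range model. He showed that the free energy at fixed density is
annealed exactly up to a threshold density, established part of the
paramagnetic phase, and left open whether the predicted glassy region is a
glass. Later work treats high temperatures \cite{highT}, interpolation
formulas \cite{ABC} and the number of metastable states \cite{MW}. We know of
no earlier proof of the tricritical point, the first order transition or
inverse freezing. The recent comparison of high dimensional lattices with
mean field theory \cite{MMP} concerns Ising spins without vacancies.

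\textbf{Tools taken from elsewhere:} We use the spherical bound of Comets
\cite{Comets}, and a second moment estimate that is known for sparse spiked
matrices \cite{PWBM}. Both change character at density $1/3$, and this is what
fixes the tricritical point. Adding spins one at a time is in the spirit of
\cite{ASS}, and the use of the energy bound to force a large overlap goes back
to \cite{ALR}. Gaussian integration by parts, and Gaussian concentration of
$\ln Z$ and $\max X$, are used without comment. So is the fact that the norm
$\|J\|$ of the infinite range coupling matrix tends to $2$.

\section{Spin model for inverse freezing: the infinite range case}

The entropy and the annealed pressure at density $p$ are
\begin{equation}
s(p)=-p\ln p-(1-p)\ln(1-p)+p\ln2,\qquad A(p)=s(p)+\frac{\beta^2p^2}4 .
\end{equation}
Hence
\begin{equation}
A'(p)=\ln\frac{2(1-p)}p+\frac{\beta^2p}2,\qquad
A''(p)=\frac{\beta^2}2-\frac1{p(1-p)} .
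\end{equation}
For $T<1/3$ let $p_-$ be the smaller root of $p(1-p)=2T^2$. Then $A$ is
strictly concave on $[0,p_-]$ and strictly convex on $[p_-,1-p_-]$. Also
$p_-<3T^2<T$, because $3T^2(1-3T^2)>2T^2$.

\begin{theorem}\label{T1}
For $T\ge1$ the infinite range model is a paramagnet. There is a continuous
function $D_c$ on $(0,1)$ such that, for $T<1$, the model is a glass if
$D<D_c(T)+T\ln r$ and a paramagnet if $D>D_c(T)+T\ln r$. In the paramagnet the
density is the smallest root $p$ of $A'(p)=\mu$, and the free energy per spin
is given by $-\beta f=A(p)-\mu p$.

(a) For $1/3\le T<1$,
\begin{equation}\label{line}
D_c(T)=\frac12+T\ln\frac{2(1-T)}T .
\end{equation}
The transition is continuous: as $D$ approaches the line, the density tends to
$T$ and $\limsup_NQ_N$ tends to zero.

(b) For $T<1/3$ the transition is first order. The density is below $p_-$ in
the paramagnet and above $3T^2$ in the glass, and $\liminf_NQ_N$ stays bounded
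away from zero as $D$ approaches the line from the glass.
\end{theorem}

\subsection{Free energy at fixed density}

Let $\Sigma_{N,k}$ be the set of configurations with $k$ occupied sites, and
put
\begin{equation}
F(\beta,p)=\lim_{N\to\infty,\ k/N\to p}\frac1N\,
\E\ln\sum_{S\in\Sigma_{N,k}}e^{\beta X(S)} .
\end{equation}
By Theorem 1 of \cite{Pan}, the limit exists when the density is confined to a
slowly shrinking window around $p$. We need only this existence. One can map
$\Sigma_{N,k}$ into $\Sigma_{N,k'}$ by changing $\delta N=|k-k'|$ spins. This
changes $X$ by at most $\|J\|N\sqrt\delta$, and each image has at most
$e^{Ns(\delta)}$ preimages. So the window may be removed, the convergence is
locally uniform, and $F$ is continuous. By concentration,
\begin{equation}\label{var}
-\beta f=\max_{0\le p\le1}\,[F(\beta,p)-\mu p],
\end{equation}
and the density concentrates near the set $M=M(\beta,\mu)$ of maximizers. This
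set is compact, and a limit of maximizers is a maximizer for the limiting
parameters.

The central quantity is the gap $G(\beta,p)=A(p)-F(\beta,p)$. For its finite
size version take standard Gaussians $g_{ij}$ and define
\begin{equation}
W_{N,k}=\frac1{|\Sigma_{N,k}|}\sum_{S\in\Sigma_{N,k}}
\exp\Big[\sqrt t\sum_{i<j}g_{ij}S_iS_j-\frac{tk(k-1)}4\Big],\qquad
K_{N,k}=-\E\ln W_{N,k}.
\end{equation}
Since $\E W_{N,k}=1$, we have $K_{N,k}\ge0$. At $t=\beta^2/N$ the function
$G_N(\beta)=K_{N,k}/N$ tends to $G(\beta,p)$. Let $Q_{N,k}$ be the order
parameter of the system restricted to $\Sigma_{N,k}$. Integration by parts
gives
\begin{equation}\label{Gprime}
G_N'(\beta)=\frac{\beta}{N^2}\sum_{i<j}\E\langle S_iS_j\rangle^2
=\frac\beta2\,Q_{N,k}+O(1/N).
\end{equation}

\subsection{Two bounds}

The pressure of the spherical spin glass at inverse temperature $b$ is
$F_s(b)=b^2/4$ for $b\le1$, and $F_s(b)=b-\frac34-\frac12\ln b$ for $b\ge1$
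\cite{sph}. Put $U(p)=s(p)+F_s(\beta p)$.

\begin{lemma}\label{L1}
$G=0$ for $p\le\min(T,3T^2)$. Moreover $F\le U$, so $G>0$ for $p>T$.
\end{lemma}

\proof Let $p=k/N$, and let $S,S'$ be independent and uniform in
$\Sigma_{N,k}$. Then $\E W_{N,k}^2$ is at most the mean of
$\exp[\beta^2(S\cdot S')^2/2N]$. The product $S\cdot S'$ is a sum of a
hypergeometric number of random signs. By comparison with sampling with
replacement \cite{Hoef}, the mean of $e^{xS\cdot S'}$ is at most
$(1-p+p\cosh x)^k$. With $a=\max(p,1/3)$,
\[
1-p+p\cosh x\le1-a+a\cosh x\le e^{ax^2/2},
\]
where the last step holds term by term because $(2m-1)!!\ge3^{m-1}$.
Linearizing the square by a Gaussian integral gives
$\E W_{N,k}^2\le(1-\beta^2pa)^{-1/2}$ whenever $\beta^2pa<1$. Then
$W_{N,k}\ge1/2$ with probability bounded away from zero, and concentration
gives $G=0$. Continuity covers $\beta^2pa=1$.

For the second claim, add a diagonal to $J$ so that it belongs to the Gaussian
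orthogonal ensemble. This changes $X$ by $O(\sqrt N)$, uniformly in $S$. The
law of $J$ is now rotation invariant, and averaging over rotations inside the
logarithm can only increase $\E\ln Z$. Each $e^{\beta X(S)}$ is then replaced
by its mean over the sphere $|S|^2=pN$, so $F\le U$. Finally
$F_s(b)<b^2/4$ for $b>1$. \eop

\subsection{Adding one spin}

\begin{lemma}\label{L2}
$G$ is nondecreasing in $\beta$ and in $p$. For $\beta<\beta'$ in a compact
subset of $(0,\infty)$ there is $c>0$ such that, for all $p$,
\begin{equation}\label{growth}
c\,(\beta'-\beta)\,G(\beta,p)\le G(\beta',p)-G(\beta,p)
\le(\beta'-\beta)\sqrt{G(\beta',p)} .
\end{equation}
If $G(\beta,p)=0$ and $p<1$, then $G(\beta,p+\epsilon)=O(\epsilon^2)$.
\end{lemma}

\proof Monotonicity in $\beta$ follows from (\ref{Gprime}). As a function of
real $\beta$, $G_N$ is nonnegative, and $G_N''\le1/2$ by convexity of $\ln Z$.
Hence $0\le G_N-\delta G_N'+\delta^2/4$ for every $\delta$, and
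\begin{equation}\label{root}
G_N'\le\sqrt{G_N}.
\end{equation}
This gives the right half of (\ref{growth}).

Next we show that, at fixed $t$ with $tN\le B$,
\begin{equation}\label{cav}
K_{N+1,k}\le K_{N,k},\qquad K_{N+1,k+1}\le K_{N,k}+C_B\,Q_{N,k}.
\end{equation}
Inserting a zero at a random place in a uniform element of $\Sigma_{N,k}$
gives a uniform element of $\Sigma_{N+1,k}$. So $W_{N+1,k}$ is an average of
variables distributed as $W_{N,k}$, and Jensen's inequality gives the first
bound. Inserting a random sign instead shows that $W_{N+1,k+1}$ is an average
of variables distributed as $W_{N,k}V$, where
\[
V=e^{-tk/2}\big\langle\cosh(\sqrt t\,g\cdot S)\big\rangle
\]
and $g$ is a new standard Gaussian vector. We have $V\ge e^{-B/2}$,
$\E_gV=1$ and
$\E_gV^2=\langle\cosh(tNq)\rangle\le1+\langle q^2\rangle\cosh B$. The second
bound now follows from $-\ln V\le1-V+e^B(V-1)^2/2$.

Fix $t=\beta^2/N$ and let the system grow. With $(1+x)N$ sites its inverse
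temperature is $\beta_x=\beta\sqrt{1+x}$. We let it grow in three ways.

\emph{Empty sites.} Eq.~(\ref{cav}) gives
$(1+x)\,G(\beta_x,p/(1+x))\le G(\beta,p)$. So $G$ is nondecreasing in $p$.

\emph{Constant density.} Add $\epsilon N$ sites, keeping $k$ equal to the
integer part of $p$ times the size. Sum (\ref{cav}) and use (\ref{Gprime}).
The functions $G_N-\beta^2/4$ are concave and converge locally uniformly, so
their derivatives converge wherever the limit is differentiable. By dominated
convergence,
\[
(1+\epsilon)G(\beta_\epsilon,p)-G(\beta,p)
\le C\int_0^\epsilon\frac2{\beta_x}\,\partial_\beta G(\beta_x,p)\,dx
=\frac{4C}{\beta^2}\,\big[G(\beta_\epsilon,p)-G(\beta,p)\big].
\]
The left side is at least $\epsilon G(\beta,p)$. This proves the left half of
(\ref{growth}).

\emph{Occupied sites.} Put $p_x=(p+x)/(1+x)$ and $\gamma(x)=G(\beta_x,p_x)$,
which is nondecreasing. If $\gamma(0)=0$, then (\ref{cav}), (\ref{Gprime}) and
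(\ref{root}) give $\gamma(\epsilon)\le C\epsilon\sqrt{\gamma(\epsilon)}$.
Hence $G(\beta,p_\epsilon)\le\gamma(\epsilon)\le C^2\epsilon^2$. \eop

\subsection{The order parameter}

The gap at the equilibrium density controls the order parameter of the
unrestricted system from both sides.

\begin{lemma}\label{L3}
With constants that depend only on $\beta$,
\[
c\min_{p\in M}G(\beta,p)\le\liminf_NQ_N\le\limsup_NQ_N
\le C\max_{p\in M}\sqrt{G(\beta,p)} .
\]
\end{lemma}

\proof Let $v(S)\le N/2$ be the variance of $X(S)$, and put
\[
\psi_N(b)=\frac1N\,\E\ln\sum_S
\exp\Big[bX(S)-\frac{b^2-\beta^2}2\,v(S)-\mu|S|^2\Big].
\]
Then $\psi_N''\ge-1/2$, and integration by parts gives
$\psi_N'(\beta)=-\beta Q_N/2+O(1/N)$. Moreover $\psi_N$ converges to
$\psi(b)=\max_p[A(p)-G(b,p)-\mu p]$, with $A$ evaluated at $\beta$. So the
limit points of $-\beta Q_N/2$ lie between the one sided derivatives
$\psi'(\beta-)$ and $\psi'(\beta+)$. If $p_b$ is a maximizer for $\psi(b)$,
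then
\[
\psi(b)-\psi(\beta)\le G(\beta,p_b)-G(b,p_b).
\]
As $b\to\beta$, the limit points of $p_b$ lie in $M$. Therefore
(\ref{growth}) gives $\psi'(\beta+)\le-c\min_MG$ and
$\psi'(\beta-)\ge-\max_M\sqrt G$. \eop

\subsection{The phase diagram}

We now prove Theorem \ref{T1}. For $T\ge1$, $G$ vanishes identically and $A$
is strictly concave, so the claim follows from Lemma \ref{L3}. Let $T<1$. By
Lemmas \ref{L1} and \ref{L2}, $G$ vanishes exactly on an interval $[0,p_*]$,
with
\[
\min(T,3T^2)\le p_*\le T .
\]
The last part of Lemma \ref{L2} shows that $F$ is differentiable at $p_*$.
Since also $A'(0)=\infty$,
\begin{equation}\label{stat}
p\in M,\quad p\le p_*\qquad\Longrightarrow\qquad A'(p)=\mu .
\end{equation}

\emph{The case $T\ge1/3$.} Here $p_*=T$. The function $U$ is continuously
differentiable and strictly concave. Indeed, for $p<T$ we have $U=A$ and
$p(1-p)<2T^2$, while for $p>T$
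\[
U''(p)=\frac{1-3p}{2p^2(1-p)}<0 .
\]
Put $\mu_c=A'(T)$. If $\mu\ge\mu_c$, the unique maximizer of $U-\mu p$ lies in
$[0,T]$, where $F=U$. Since $F\le U$, it is the only point of $M$, and the
system is a paramagnet by Lemma \ref{L3}. If $\mu<\mu_c$, then (\ref{stat})
gives $M\subset(T,1]$, and the system is a glass. As $\mu\to\mu_c$ the set $M$
shrinks to $\{T\}$, so Lemma \ref{L3} gives the continuity of the transition.
The function $D_c=T\mu_c$ is (\ref{line}).

\emph{The case $T<1/3$.} On the nondegenerate interval $[p_-,p_*]$, $F=A$ is
strictly convex. By (\ref{stat}), a point of $M$ in this interval would be the
strict \emph{minimum} of $F-\mu p$ on it. Hence $M$ avoids $[p_-,p_*]$ for
every $\mu$.

If $\mu<\mu'$, every point of $M(\mu)$ is at least as large as every point of
$M(\mu')$. Also $M$ tends to $0$ as $\mu\to\infty$, and to $1$ as
$\mu\to-\infty$. So there is a finite $\mu_c$ such that $M\subset(0,p_-)$ for
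$\mu>\mu_c$ and $M\subset(p_*,1]$ for $\mu<\mu_c$. By taking limits,
$M(\mu_c)$ meets both intervals. For $\mu>\mu_c$, $M$ consists of the unique
root of $A'=\mu$ below $p_-$, and the system is a paramagnet. For $\mu<\mu_c$,
$M$ lies above a fixed point $p'>p_*$ of $M(\mu_c)$, so
$\liminf Q_N\ge c\,G(\beta,p')>0$. This proves (b), with $D_c=T\mu_c$.

\emph{Continuity of the line.} In both cases $\mu<\mu_c$ holds if and only if
$G>0$ on $M$. Likewise $\mu>\mu_c$ holds if and only if
$M\subset[0,\min(T,3T^2))$. Both conditions are open in $(\beta,\mu)$, so
$\mu_c$ is continuous. \eop

\section{Low temperatures and reentrance}

Inverse freezing is decided by comparing the tricritical field with the field
at which the ground state empties. We bound the latter first, in a form that
holds on every regular graph.

\subsection{The ground state energy}

Let $P$ be the adjacency matrix divided by $z$. The vector $\rho=Pn$ lists the
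densities in the neighborhoods of the sites. Throughout, $\kappa=0.9$.

\begin{lemma}\label{L4}
On every $z$-regular graph, $\E\max_S\,[X(S)-\kappa|S|^2]\le2N/\sqrt z$.
\end{lemma}

\proof \emph{Step 1.} We compare $X$ with $Y(S)=\sum_ig_iS_i\sqrt{\rho_i}$,
where the $g_i$ are independent standard Gaussians. For two configurations put
$u_i=S_iS_i'$, $m=(n+n')/2$ and $v=(n-n')/2$. The covariance of $X(S)$ and
$X(S')$ is $u\cdot Pu/2$, and expanding gives
\[
\E[Y(S)-Y(S')]^2-\E[X(S)-X(S')]^2
=(m-u)\cdot P(m-u)+v\cdot Pv+\sum_iu_i\big(\sqrt{\rho_i}-\sqrt{\rho_i'}\big)^2 .
\]
Let $\chi$ be the indicator of $u_i=-1$, and let $\bar v_i=|v_i|$. Then
$m-u=\bar v+2\chi$. Since $P$ has nonnegative entries, the first two terms sum
to at least $4\chi\cdot P\bar v$. The last term is at least
$-\sum_i\chi_i|\rho_i-\rho_i'|\ge-2\chi\cdot P\bar v$. So the difference is
nonnegative. The Sudakov-Fernique inequality, which permits a common
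deterministic shift \cite{Vit}, allows us to replace $X$ by $Y$.

\emph{Step 2.} Let $\varphi$ be the standard Gaussian density and $\bar\Phi$
its upper tail. We claim that
\begin{equation}\label{quant}
R(x)=2\varphi(x)^2/\bar\Phi(x)\le\kappa^2\quad\mbox{for all }x .
\end{equation}
We have $(\ln R)'=\varphi/\bar\Phi-2x$. The Gaussian hazard rate
$\varphi/\bar\Phi$ has derivative less than one, so $(\ln R)''\le-1$. The
tabulated values $\varphi(0.6)=0.333225$ and $\bar\Phi(0.6)=0.274253$ give
$R(0.6)<0.8098$ and $|(\ln R)'(0.6)|<0.016$. Thus
$R\le0.8098\,e^{0.016^2/2}<0.81$.

\emph{Step 3.} Since $\sum_i\rho_i=|S|^2$,
\[
Y(S)-\kappa|S|^2\le\sum_i\Big[\big(|g_i|\sqrt{\rho_i}-\kappa/2\big)_+
-\kappa\rho_i/2\Big].
\]
For fixed $\rho_i$ each term has nonpositive mean. Indeed, with
$x=\kappa/(2\sqrt{\rho_i})$ and $\alpha=2\bar\Phi(x)$, Eq.~(\ref{quant}) gives
\[
\E\big(|g_i|\sqrt{\rho_i}-\kappa/2\big)_+
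=2\varphi(x)\sqrt{\rho_i}-\kappa\alpha/2
\le\kappa\sqrt{\alpha\rho_i}-\kappa\alpha/2\le\kappa\rho_i/2 .
\]
The positive part is Lipschitz in $\rho_i$, with constant $g_i^2/\kappa$.
Symmetrization with random signs $\epsilon_i$ and the contraction principle
\cite{LT} therefore bound the expected maximum by
\[
\frac2\kappa\,\E\max_n\sum_i\epsilon_ig_i^2(Pn)_i
=\frac2\kappa\sum_j\E\Big(\sum_iP_{ji}\epsilon_ig_i^2\Big)_+
\le\frac N\kappa\sqrt{\frac3z}\le\frac{2N}{\sqrt z}.
\]
\eop

For the infinite range model put
$\mathcal E(p)=\lim N^{-1}\E\max_{\Sigma_{N,k}}X$. This is the uniform limit
of $F/\beta$ as $\beta\to\infty$, so it is continuous. The field at which the
ground state empties is
\begin{equation}
D_0=\sup_{p>0}\mathcal E(p)/p .
\end{equation}
Choosing the spins greedily, one after another, gives
$\mathcal E(1)\ge\frac23\sqrt{2/\pi}>\frac12$. With Lemma \ref{L4},
\begin{equation}\label{D0}
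1/2<D_0\le0.9 .
\end{equation}
A union bound gives $\mathcal E(p)\le p\sqrt{s(p)}$. So the supremum is
attained at some $p_0>0$.

\subsection{The transition line near zero temperature}

\begin{theorem}\label{T2}
For all sufficiently small $T>0$,
\begin{equation}\label{lowT}
D_0<D_c(T)\le D_0+CT^2\ln(1/T).
\end{equation}
\end{theorem}

\proof \emph{Upper bound.} At fixed density $p>0$, integration by parts and
$X\le\|J\||S|^2/2$ give $\frac\beta2(p^2-Q_{N,k})\le p+o(1)$. Since
$|q|\le p$, it follows that $\E\langle p-|q|\rangle\le2T+o(1)$. The number of
sites at which $S$ differs from the nearer of $\pm S'$ is at most
$2N(p-|q|)$, so its mean is at most $(4T+o(1))N$. Because $S$ and $S'$ are
independent, the entropy of $S$ equals its entropy given $S'$. By concavity of
$s$ its mean is at most $Ns(4T)+o(N)$, for $T<1/6$. The entropy is also at
most $Ns(p)$, so
\[
F(\beta,p)\le\beta\mathcal E(p)+\min\{s(p),s(4T)\}.
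\]
At $\mu=\beta D_c$ there is a maximizer $p>3T^2$, and the maximum in
(\ref{var}) is nonnegative. Hence
\[
D_c\le\frac{\mathcal E(p)}p+\frac Tp\min\{s(p),s(4T)\}.
\]
Fix a small $p_1$ with $s(p_1)\le1/16$. If $p\le p_1$, use
$s(p)\le p\ln(2e/p)$ to bound the right side by
$\frac14+T\ln(2e/3T^2)$, which is less than $D_0$ for small $T$. If $p>p_1$,
the right side is at most $D_0+Ts(4T)/p_1$.

\emph{Lower bound.} Set $\mu=\beta D_0$ and suppose that $D_c(T)\le D_0$. Then
some $p<3T^2$ in $M$ satisfies $A'(p)=\mu$, and
\begin{equation}\label{pm}
-\beta f=-\ln(1-p)-\frac{\beta^2p^2}4\le\frac p{1-p}
=2e^{\beta^2p/2-\mu}\le2e^{3/2}e^{-\beta D_0}.
\end{equation}
We contradict this by showing that the dense ground state has excitations
cheaper than $D_0$.

Let $S^*$ maximize $X$ on $\Sigma_{N,k}$, with $k=\lfloor p_0N\rfloor$. Put
$h=JS^*$ and $y=h-2D_0S^*$. With probability tending to one, $\|J\|\le3$ and
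$X(S^*)=D_0k+o(N)$. Then $\sum_iy_i^2\le25N$ and $S^*\cdot y=o(N)$.

We claim also that $\sum_i|y_i|\ge aN$, for a constant $a>0$. Add the diagonal
to $J$ as in Lemma \ref{L1}, which changes this sum by $O(\sqrt N)$. For fixed
$S\in\Sigma_{N,k}$ the vector $JS$ is then Gaussian, with covariance
$(kI+SS^{\top})/N$. Its density is at most $(2\pi k/N)^{-N/2}$. An $\ell^1$
ball of radius $2aN$ has volume at most $(4ea)^N$. For small $a$, a union
bound over the at most $3^N$ configurations proves the claim.

Put $w_i=|y_i|$ on empty sites and $w_i=(-S_i^*y_i)_+$ on occupied sites.
Since $S^*\cdot y=o(N)$, we get $\sum_iw_i\ge aN/3$. Together with
$\sum_iw_i^2\le25N$, this yields $\lfloor\delta N\rfloor$ sites with
$w_i\ge\epsilon$, for constants $\delta>0$ and $0<\epsilon<1/2$. Filling such
a site with the sign of $h_i$ if it is empty, or emptying it if it is
occupied, raises $H$ by $D_0-w_i\le D_0-\epsilon$.

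Make these changes independently, each with probability
$\eta=e^{-\beta(D_0-\epsilon)}$, and use the resulting law in the Gibbs
variational principle. Interactions among the changed sites contribute at most
$\frac12\|J\|\eta^2\delta N$ to the mean energy. The entropy per such site is
at least $\eta\ln(1/\eta)+\eta(1-\eta)$. Thus, for large $\beta$,
\[
-\beta f\ge\delta\eta\big(1-\eta-\tfrac32\beta\eta\big)
\ge\frac\delta2\,e^{-\beta(D_0-\epsilon)} .
\]
This contradicts (\ref{pm}) for small $T$. \eop

\subsection{Inverse freezing and double reentrance}

The phase boundary is $D_r(T)=D_c(T)+T\ln r$. By Theorem \ref{T2} it starts at
$D_0$ with slope $\ln r$. By Theorem \ref{T1} it passes through
\begin{equation}
D_r(1/3)=\frac12+\frac13\ln4r .
\end{equation}
For $r\ge5/6$ this exceeds $0.901$, and so exceeds $D_0$ by (\ref{D0}).

\begin{corollary}\label{C1}
In the infinite range model the following hold.

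(i) If $r\ge5/6$ and $D_0<D<\frac12+\frac13\ln4r$, the system is a paramagnet
at all sufficiently low $T$, a glass at $T=1/3$, and a paramagnet for $T\ge1$.

(ii) For small $T$, $D_r(T)>D_0$ if $r\ge1$, and $D_r(T)<D_0$ if $r<1$. In
particular, for $r\ge1$ inverse freezing occurs at arbitrarily low
temperatures.

(iii) If $5/6\le r<1$, there is a double reentrance for all $D<D_0$
sufficiently close to $D_0$.
\end{corollary}

\proof Parts (i) and (ii) are immediate from the two theorems. For (iii)
choose $T_1<1/3$ with $D_r(T_1)<D_0$, and take $D_r(T_1)<D<D_0$. The system is
a glass near $T=0$, a paramagnet at $T_1$, a glass at $1/3$ and a paramagnet
at $1$. \eop

For $r=1$, part (ii) shows that the second turning suggested in \cite{CL}
cannot persist down to $T=0$. A boundary that leaves $D_0$ towards smaller
fields requires $r<1$.

\section{Spin model for inverse freezing: finite connectivity}

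We now keep $z$ fixed. Let $q_i=\sum_jP_{ij}S_jS_j'$ be the overlap in the
neighborhood of $i$, and define the local order parameter
\begin{equation}
Q_{\rm loc}=\frac1N\sum_i\E\langle q_i^2\rangle
=\frac1N\sum_{j,k}(P^2)_{jk}\,\E\langle S_jS_k\rangle^2 .
\end{equation}
This is the mean spin glass correlation between the ends of a two step walk.

\begin{theorem}\label{T3}
Let $r\ge5/6$ and $0.9<D<\frac12+\frac13\ln4r$. There are $c,C,z_0$, depending
only on $r$ and $D$, such that the following hold for $z\ge z_0$.

(a) On every $z$-regular graph, $Q_{\rm loc}\ge c$ at $T=1/3$, while
$Q_{\rm loc}\le C/\sqrt z$ for $T\le c/\ln z$ and for $T\ge2\sqrt z$.

(b) Take a sequence of $z$-regular graphs with $N\to\infty$. Suppose that all
eigenvalues of $P$, apart from one eigenvalue $1$, have modulus at most
$\lambda\le c/\ln z$. Then the system is a paramagnet for $T\le c/\ln z$, a
glass at $T=1/3$, and a paramagnet for $T\ge2\sqrt z$.
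\end{theorem}

Part (a) covers the nearest neighbor model on periodic hypercubic lattices of
high dimension, uniformly in their size. Part (b) covers random regular
graphs, for which $\lambda\le3/\sqrt z$ with probability tending to one
\cite{Fried}. For $r=1$ both parts apply to all $0.9<D<0.962$.

\subsection{The glass at $T=1/3$}

Here $\beta=3$ and $\mu<\ln4+3/2$. Define the increasing Lipschitz function
\[
\ell(x)=\frac{2e^{\beta^2x/2-\mu}}{1+2e^{\beta^2x/2-\mu}} .
\]
Then $\ell(x)>x$ if and only if $A'(x)>\mu$. The function $A'$ decreases up to
$1/3$, increases up to $2/3$, and then decreases. We have $A'(1/3)=\ln4+3/2$
and $A'(0.8)=3.6-\ln2>\ln4+3/2$. So $\ell(x)>x$ on $[0,0.8]$, and a finite
number of iterations of $\ell$ carries $0$ above $0.8$. We show that weak
local order would therefore force a high density, and with it an energy below
that of the ground state.

Let $\langle\cdot\rangle_i$ be the thermal average with site $i$ removed. Put
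$h_i=\sum_jJ_{ij}S_j$ and $\xi_i=n_i-\ell(\rho_i)$. Let $\Theta$ be a
nonrandom function of the spins other than $S_i$, with $|\Theta|\le1$. Summing
over $S_i$ gives
\begin{equation}\label{cav2}
\langle\xi_i\Theta\rangle=\frac1{V_i}\Big\langle\Theta\,\ell(\rho_i)
\big[e^{-\beta^2\rho_i/2}\cosh\beta h_i-1\big]\Big\rangle_i,\qquad
V_i=\langle1+2e^{-\mu}\cosh\beta h_i\rangle_i\ge1 .
\end{equation}
Average over the couplings at $i$, which are independent of
$\langle\cdot\rangle_i$. The mean square of the numerator is at most
$\langle\cosh(\beta^2q_i)-1\rangle_i\le C\langle q_i^2\rangle_i$. Also
$\langle q_i^2\rangle\ge\langle q_i^2\rangle_i/V_i^2$. The mean of $V_i$ over
these couplings is bounded, so Jensen's inequality gives
$\E\langle q_i^2\rangle_i\le C\,\E\langle q_i^2\rangle$. Therefore
\[
\E|\langle\xi_i\Theta\rangle|\le C\big(\E\langle q_i^2\rangle\big)^{1/2}.
\]
Take for $\Theta$ the value of $(P^2\xi)_i$ at $S_i=0$. It differs from
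$(P^2\xi)_i$ by at most $C/z$. With $\epsilon=\sqrt{Q_{\rm loc}}+1/z$, we
obtain
\begin{equation}\label{self}
\frac1N\,\E\big\langle|\rho-P\ell(\rho)|^2\big\rangle
=\frac1N\,\E\langle\xi\cdot P^2\xi\rangle\le C\epsilon .
\end{equation}

Put $\Delta(x)=N^{-1}\sum_i\E\langle(x-\rho_i)_+\rangle$. The matrix $P$ is
doubly stochastic and $\ell$ is increasing and Lipschitz. So (\ref{self})
gives $\Delta(\ell(x))\le C\Delta(x)+C\sqrt\epsilon$. Iterating from
$\Delta(0)=0$ yields $\Delta(0.8)\le C\sqrt\epsilon$. Since
$\sum_in_i=\sum_i\rho_i$, it follows that
$\E\langle n\cdot\rho\rangle/N\ge0.64-C\sqrt\epsilon$.

With $u_i=S_iS_i'$ we have
$\E\langle u\cdot Pu\rangle/N\le\sqrt{Q_{\rm loc}}$. Integration by parts then
gives
\[
\frac{\E\langle X\rangle}N
=\frac\beta{2N}\,\E\langle n\cdot\rho-u\cdot Pu\rangle
\ge0.96-C\sqrt\epsilon .
\]
By Lemma \ref{L4} the left side is at most $0.9+2/\sqrt z$. For large $z$ this
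forces $Q_{\rm loc}\ge c$.

In case (b), $|Pu|^2/N\le q^2+\lambda^2$. Hence
$Q_N\ge Q_{\rm loc}-\lambda^2$, which is bounded away from zero.

\subsection{The paramagnet at low temperature}

Put $a=(D-\kappa)/2>0$, and let $p$ be the mean density. We have $\ln Z\ge0$,
and the mean entropy is at most $Ns(p)$. Lemma \ref{L4} therefore gives
\[
0\le p\ln(2er/p)-2a\beta p+2\beta/\sqrt z .
\]
If $a\beta\ge\ln(2er\sqrt z)$, then either $p\le1/\sqrt z$ or
$p\le2/(a\sqrt z)$. Since $q_i^2\le\rho_i$, we get
$Q_{\rm loc}\le p\le C/\sqrt z$, as claimed in (a).

For (b) we use a Peierls argument. With probability tending to one, every $S$
whose occupied sites form a connected set of size $k\ge\ln N$ satisfies
\begin{equation}\label{peierls}
X(S)\le(D-a)k .
\end{equation}
To see this put $\theta=3/(a\sqrt z)$. For $k\ge\theta N$, Lemma \ref{L4} and
concentration give $X(S)\le\kappa k+3N/\sqrt z\le(\kappa+a)k=(D-a)k$. For
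$k<\theta N$, the variance of $X(S)$ is $n\cdot Pn/2\le k(\theta+\lambda)/2$.
There are at most $N(2ez)^k$ connected configurations of size $k$. The
probability that one of them has $X(S)>\kappa k$ is at most
\[
N\sum_{k\ge\ln N}\big(2ez\,e^{-\kappa^2/(\theta+\lambda)}\big)^k
\le N\sum_{k\ge\ln N}e^{-2k}\to0 ,
\]
provided that $c$ is small and $z_0$ is large.

Call a connected component of the occupied sites a cluster. Emptying a given
cluster is an injective operation, and a cluster interacts with no other
occupied site. So, by (\ref{peierls}), a given signed cluster of size
$k\ge\ln N$ has thermal probability at most $(re^{-a\beta})^k$. The
probability that any such cluster is present is at most
$N\sum_{k\ge\ln N}(2erz\,e^{-a\beta})^k$. This tends to zero for
$\beta\ge C\ln z$.

Flipping one cluster does not change the weight. Hence
$|\langle S_iS_j\rangle|$ is at most the probability that $i$ and $j$ belong
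to the same cluster. It follows that $Q_N\le(\ln N)/N+o(1)\to0$.

\subsection{The paramagnet at high temperature}

Given the occupied sites, the model is an Ising model. Its correlations are
bounded in modulus by those of the ferromagnet with couplings $|J_{ij}|$.
These are in turn bounded by the sum over self avoiding paths of the products
of $\beta|J_{ij}|$ along the path \cite{Fisher}. For $T\ge2\sqrt z$ this gives
\[
\sum_j\E|\langle S_iS_j\rangle|\le\sum_{m\ge0}(\beta\sqrt z)^m\le2 .
\]
Thus $Q_N\le2/N$. Since $(P^2)_{jk}\le1/z$, also $Q_{\rm loc}\le2/z$. This
completes the proof of Theorem \ref{T3}. \eop

\section{Concluding remarks}

The entropy that drives inverse freezing need not be built into the single
spin. At low temperature the paramagnet is nearly empty, and exciting it costs
the full crystal field. The glass always has cheaper excitations, and by
$T=1/3$ its entropic advantage is enough to overcome a degeneracy that favors
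the empty state. For $5/6\le r<1$ the degeneracy wins near $T=0$ and the glass
wins at higher temperature. The double reentrance results from this
competition.

Theorem \ref{T1} depends on $D$ and $r$ only through $\mu$. It therefore also
covers the single particle level splitting considered in \cite{SS}. One
replaces $e^{-\mu}$ by the ratio of the internal partition functions of an
interacting and a noninteracting state.

Several questions remain. The first order line is determined by (\ref{var}),
but we have no closed form for it. The value $5/6$ is sufficient and is not
the exact threshold. We have not studied the distribution of the overlap
inside the glass. At finite connectivity we have neither optimized $z_0$ nor
identified the order of the transition. On hypercubic lattices our result
concerns short distances only, and long range glass order there is not proved.

\end{document}
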